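# Integral $\mathfrak{sl}(n)$ link homology from Bott–Samelson spaces, without MOY induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mejía-Gómez proved that the twisted Borel cohomology of Kitchloo's Bott–Samelson spaces computes an integral $\mathfrak{sl}(n)$ link homology, and also a universal version of it. The core of his proof is a concentration theorem, proved by induction over the Murakami–Ohtsuki–Yamada (MOY) relations. We give a simpler proof. Concentration follows formally from one homotopy formula and the freeness of Hochschild homology. Freeness follows by appending one letter at a time to a word. The topological comparison then reduces to evaluation at fixed points.

## 1. The theorem

### Algebra

Let $R=\mathbb Z[x_1,\dots,x_r]$, with $\deg x_k=2$. A word $w$ in the letters $1,\dots,r-1$ determines a Bott–Samelson bimodule $B_w$. It is a commutative $R$-algebra, and the right action of $R$ is given by elements $y_1,\dots,y_r$, the *right variables*. We have $B_\varnothing=R$ with $y=x$. If $B_w$ has right variables $z$, then
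$$B_{wi}=B_w[u]/\big((u-z_i)(u-z_{i+1})\big),\qquad (y_i,y_{i+1})=(u,\ z_i+z_{i+1}-u),\tag{1}$$
and $y_k=z_k$ for the other $k$. Thus $B_{ww'}=B_w\otimes_RB_{w'}$. Each $B_w$ is free over $R$ on either side, and $f(x)=f(y)$ in $B_w$ for every symmetric polynomial $f$.

The Hochschild homology $HH(B_w)=\bigoplus_{j=0}^rHH_j(B_w)$ is the homology of the Koszul algebra
$$K(B_w)=B_w\otimes\Lambda(\theta_1,\dots,\theta_r),\qquad d_+\theta_k=x_k-y_k,\qquad \deg\theta_k=1.$$
The index $j$ is the exterior degree.

To the braid generators assign the complexes
$$\sigma_i\mapsto[B_i\xrightarrow{\mu}R],\qquad \sigma_i^{-1}\mapsto[R\xrightarrow{\Delta}B_i],\qquad \mu(1)=1,\quad \Delta(1)=x_i-y_{i+1}.$$
We suppress grading shifts. The Rouquier complex of a braid word $D$ is the tensor product of these complexes. Applying $HH$ termwise gives a complex $(C(D),d_v)$. The components of $d_v$ are called *edge maps*.

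### Topology

Let $T\subset U(r)$ be the diagonal torus. Let $G_i\supset T$ be the block diagonal subgroup with one $2\times2$ block, in positions $i,i+1$. For $w=i_1\cdots i_m$ put
$$X_w=G_{i_1}\times_T\cdots\times_TG_{i_m},\qquad X_\varnothing=T,$$
with $T$ acting by conjugation. Deleting a letter gives a submanifold of codimension two. Its restriction and Gysin maps are the geometric edge maps.

Take $ET$ to be the space of unitary $r$-frames in $\mathbb C^\infty$. Letting $g_1\cdots g_m$ act in a given frame, and trivially on its orthogonal complement, defines a map $ET\times_TX_w\to U$ to the infinite unitary group. Let $\tilde\beta_n\in H_T^{2n+1}(X_w)$ be the pullback of the primitive generator of $H^{2n+1}(U)$.

### Statement

Formula (3) below defines classes $\beta_n\in HH_1(B_w)$. We treat two cases together.

* **The $\mathfrak{sl}(n)$ case**, $n\ge1$. Put $A=R$, $p(x)=x^n$, $\beta=\beta_n$ and $\tilde\beta=\tilde\beta_n$.
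* **The universal case.** Let $\mathbf k=\mathbb Z[b_1,b_2,\dots]$, with $\deg b_n=-2n$. For a graded group $M$ put $\widehat M^d=\prod_{j\ge0}M^{d+2j}\otimes\mathbf k^{-2j}$. This is an exact functor. Put
$$A=\widehat R=\mathbf k[[x_1,\dots,x_r]],\quad p(x)=\sum_{n\ge1} b_nx^n,\quad \beta=\sum_{n\ge1} b_n\beta_n,\quad \tilde\beta=\sum_{n\ge1} b_n\tilde\beta_n.$$
All groups on which $\beta$ or $\tilde\beta$ acts are understood to be completed in this way.

Let $d_-$ be left multiplication by $\beta$. We write $H_-$ and $H_v$ for the two homologies of the double complex $(C(D),d_-,d_v)$, and $H_{v-}$ for its total homology.

**Theorem** (Mejía-Gómez [MG]). *In both cases the following hold.*

**(a)** *The homology $H(HH(B_w),\beta)$ is concentrated in exterior degree $r$ and is killed by every $p(x_k)$. In the $\mathfrak{sl}(n)$ case it is free abelian of finite rank.*

**(b)** *The ring $H_T^*(X_w)$ has a filtration with associated graded $HH(B_w)$, on which $\tilde\beta$ induces $\beta$ and the geometric edge maps induce the algebraic ones. There is a canonical isomorphism, commuting with edge maps,*
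$$H\big(H_T^*(X_w),\tilde\beta\big)\cong H\big(HH(B_w),\beta\big).$$

**(c)** *We have $H_vH_-C(D)\cong H_{v-}C(D)$. Up to overall shifts, this is an invariant of the closure of $D$. Its value on the unknot is $\mathbb Z[x]/(x^n)$, respectively $\mathbf k[[x]]/(\sum b_nx^n)$.*

**(d)** *In the $\mathfrak{sl}(n)$ case, $(C(D),(n+1)d_-,d_v)$ is Rasmussen's double complex over $\mathbb Z$ for the potential $x^{n+1}$. It therefore computes the un-normalized homology $KRH_n^{\mathbb Z}$. The invariant in (c), tensored with $\mathbb Q$, is Khovanov–Rozansky $\mathfrak{sl}(n)$ homology.*

**(e)** *In the universal case, Kitchloo's spectral sequence converging to the topologically twisted cohomology of $X_w$ degenerates at $E_2$. Hence $H(H_T^*(X_w),\tilde\beta)$ is an associated graded of that cohomology.*

The left side of the isomorphism in (b) is called ${}^n\mathrm H_T^*(X_w)$, respectively ${}^u\mathcal H_T^*(X_w)$, in [MG]. So the statement contains Theorems 1, 2 and 3 of that paper.

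### Earlier proofs, and what is new

Rasmussen [Ra] proved concentration over $\mathbb Q$ by MOY induction. Krasner [Kr] constructed integral HOMFLY-PT homology and the un-normalized theory. Webster–Williamson [WW] and Kitchloo [Ki] related Hochschild homology to equivariant cohomology.

The only earlier proof of the full theorem that I know is [MG]. It rewrites words and reduces to four cases, tracking the differential through two product decompositions of spaces and two direct sum decompositions of bimodules. It also imports Krasner's invariance theorem and Kitchloo's degeneration of the Serre spectral sequence. The latter uses unstable Adams operations and the freeness theorem of [GHMN, Corollary 3.6], which is itself proved by MOY induction.

The proof here differs in three ways.

1. **Concentration needs no induction on words.** It follows from freeness, a homotopy formula and a regular sequence, by one argument for both choices of $p$ (§3).
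2. **Freeness needs no rewriting of words and no MOY decomposition.** It uses only the quadratic equation (1) (§2).
3. **One injective map makes all the comparisons.** It gives the factor $n+1$, the degeneration of the Serre spectral sequence, and the identification of $\tilde\beta$ and of the edge maps (§§3–4).

We also give integral cycles representing all the $\beta_n$. In [MG] such cycles are given only for $n\le2$.

No lemma of [MG] is used, and no earlier theorem on freeness, concentration or invariance of link homology. Parts (a)–(c) use only textbook algebra and topology and Markov's theorem. The usual local calculations for braid moves occur only in the proof of invariance (§5 and the appendix). Parts (d) and (e) refer to constructions from the literature, which we recall in §6.

## 2. Freeness

Put $t=x_1$ and $S=R[y'_1,\dots,y'_{r-1}]$. For a word $w'$ on $r-1$ strands, name the left variables of $B_{w'}$ as $x_2,\dots,x_r$ and its right variables as $y'$. Then $B_{w'}[t]$ is an $S$-module.

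Call a graded $S$-module *good* if it has a finite filtration whose quotients are shifts of modules $B_{w'}[t]$. Goodness is preserved by extensions. It is also preserved by appending a letter, that is, tensoring on the right with some $B_i$ on $r-1$ strands, because this operation is exact.

**Lemma 1.** *The kernel and cokernel of $y_1-t$ on $B_w$ are good, where $y'=(y_2,\dots,y_r)$.*

*Proof.* Put $P_a=\prod_{k\le a}(y_k-t)$, with $P_0=1$, and
$$M_a(w)=P_{a-1}B_w/P_aB_w\qquad(1\le a\le r).$$
On this module $y_a=t$. Make it an $S$-module by letting $y'$ be the list $y$ with $y_a$ omitted. The cokernel in question is $M_1(w)$. We show that all the $M_a(w)$ are good, by induction on the length of $w$.

For the empty word, $M_1=R$ and the other $M_a$ vanish.

Now pass from $w$, with right variables $z$, to $wi$. We have $B_{wi}=B_w\oplus B_wu$. The only $P_a$ that changes is $P_i$, which becomes $P_{i-1}(u-t)$. So for $a\ne i,i+1$, the module $M_a(wi)$ is $M_a(w)$ with a letter appended, and is good. The letter is $i$ if $i<a$, and $i-1$ if $i>a$.

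For the two remaining values of $a$, put
$$N=P_{i-1}B_w/P_{i+1}B_w,\qquad e=z_i+z_{i+1}-t.$$
Let $y'$ act on $N$ as $(z_1,\dots,z_{i-1},e,z_{i+2},\dots,z_r)$. The exact sequence
$$0\to M_{i+1}(w)\to N\to M_i(w)\to0$$
is $S$-linear, since $e=z_i$ on the left term and $e=z_{i+1}$ on the right term. Hence $N$ is good.

The product $(z_i-t)(z_{i+1}-t)$ kills $N$, so $z_iz_{i+1}=te$ on $N$. Therefore
$$N':=P_{i-1}B_{wi}/P_{i+1}B_{wi}=N[u]/\big((u-t)(u-e)\big).$$
Now $M_i(wi)=N'/(u-t)N'$ and $M_{i+1}(wi)=(u-t)N'$. Each is a copy of $N$, on which $(y_i,y_{i+1})$ acts as $(t,e)$ and as $(e,t)$ respectively. Both are thus isomorphic to shifts of the $S$-module $N$. This completes the induction.

For the kernel, run the same induction with
$$M_a(w)=\ker P_a/\ker P_{a-1},\qquad N=\ker P_{i+1}/\ker P_{i-1}.$$
The two ends of the exact sequence are exchanged. In $N'=N[u]/((u-t)(u-e))$ the kernel of $u-t$ is $(u-e)N'$. So $M_i(wi)=(u-e)N'$ and $M_{i+1}(wi)=N'/(u-e)N'$. These are again copies of $N$, with the same two actions. ∎

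Pictorially, the lemma deletes a path through the singular braid, as in Jaeger's composition product and Wagner's version for graphs [Wa]. Xie and Zhou [XZ], extending Soergel's support filtrations, use a similar induction for arbitrary parabolic subgroups over $\mathbb R$. They split the extensions using Soergel's Hom formula. We only need them to split over the field $Q=\operatorname{Frac}R$, where this is automatic.

Indeed, (1) and the Chinese remainder theorem give
$$Q\otimes_RB_w=\prod Q,$$
with one factor for each way of choosing a root $u=z_i$ or $u=z_{i+1}$ at every letter. The two roots are distinct because, inductively, the right variables in each factor are a permutation of $x$. In particular, $Q\otimes_RB_w$ is a semisimple $Q[y]$-module.

**Proposition 2.** *Each $HH_j(B_w)$ is a graded free $R$-module of finite rank.*

*Proof.* We use the following observation. Suppose an exact sequence $0\to L'\to L\to L''\to0$ of complexes of graded $R$-modules splits over $Q$, and $H(L')$ and $H(L'')$ are free. Then the connecting maps vanish, since they vanish over $Q$ and have torsion-free targets. So $H(L)$ is free.

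Induct on $r$, the case $r=1$ being clear. Let $K'$ denote the Koszul complex on the elements $x_k-y_k$ with $k\ge2$. Let $M$ be the kernel or cokernel in Lemma 1. By induction, $K'$ of each quotient $B_{w'}[t]$ in its filtration has free homology $HH(B_{w'})[t]$. The filtration splits over $Q$ by semisimplicity. Hence $K'(M)$ has free homology.

Finally, $K(B_w)$ is obtained by applying $K'$ to the two-term complex $B_w\theta_1\xrightarrow{x_1-y_1}B_w$. It contains the subcomplex $K'(\ker)\theta_1$, which splits off over $Q$ by semisimplicity. The quotient is quasi-isomorphic to $K'(\operatorname{coker})$. Apply the observation once more. ∎

Let $I_w$ be the set of choices of roots for which $y=x$. Each gives a ring map $B_w\to R$, and together they induce a ring map
$$\rho:HH(B_w)\longrightarrow\prod_{I_w}R\otimes\Lambda(\theta_1,\dots,\theta_r).\tag{2}$$
Over $Q$ this is an isomorphism, because in every other factor some $x_k-y_k$ is invertible. By Proposition 2, **$\rho$ is injective**.

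## 3. Concentration: proof of (a)

Define $\beta_n\in K(B_w)$ by
$$\sum_{n\ge0}\beta_n\zeta^n=\sum_{k=1}^r\frac{\theta_k}{1-x_k\zeta}\prod_{l<k}\frac{1-y_l\zeta}{1-x_l\zeta}.\tag{3}$$
After applying $\zeta d_+$, the right side telescopes to $\prod_{l\le r}\frac{1-y_l\zeta}{1-x_l\zeta}-1$. This is zero, since symmetric polynomials in $x$ and $y$ agree. So each $\beta_n$ is a cycle.

The coefficients of $\beta_n$ lie in $\mathbb Z[x,y]$ and do not depend on $w$. Multiplication by $\beta_n$ therefore commutes with all maps induced by bimodule maps. Also $\beta^2=0$, since $\beta$ is linear in the $\theta_k$.

Setting $y=x$ in (3) gives, in every factor of (2),
$$\rho(\beta_n)=\sum_kx_k^n\theta_k.\tag{4}$$

The odd derivation $\partial_k=\partial/\partial\theta_k$ anticommutes with $d_+$. It therefore acts on $HH(B_w)$, and it commutes with $\rho$. By (4) and injectivity, $\partial_k\beta_n=x_k^n$. The Leibniz rule gives the homotopy formula
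$$\partial_kd_-+d_-\partial_k=p(x_k).\tag{5}$$
This is a form of the familiar fact that derivatives of a potential act null-homotopically [KR].

**Lemma 3.** *The sequence $p(x_1),\dots,p(x_r)$ is regular in $A$.*

*Proof.* This is clear for $p=x^n$. In the universal case, give $x_k$ the weight $2(r+1-k)$ and $b_n$ the weight $1+(n-r-1)^2$. There are finitely many monomials of each weight. So $A$ is complete in each degree for the filtration by weight, with associated graded ring $\mathbb Z[x,b]$.

The weight of $b_nx_k^n$ is $(n-k)^2$ plus a number independent of $n$. Hence the lowest term of $p(x_k)$ is $b_kx_k^k$. These monomials involve disjoint sets of variables, so they form a regular sequence. By completeness, the Koszul complex of each initial segment $p(x_1),\dots,p(x_m)$ is then exact in positive degrees. This implies regularity. ∎

The rest is an elementary case of the acyclicity argument of Peskine and Szpiro [PS]. Consider the complexes
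$$L_k=\big(HH(B_w)/(p(x_1),\dots,p(x_k)),\ d_-\big),\qquad 0\le k\le r,$$
which lie in degrees $0,\dots,r$. By Proposition 2 and Lemma 3, the sequence
$$0\to L_{k-1}\xrightarrow{p(x_k)}L_{k-1}\to L_k\to0$$
is exact. Since $\partial_k$ is $A$-linear, (5) shows that $p(x_k)$ kills the homology of each of these complexes. The long exact sequence therefore breaks into pieces
$$0\to H^{j-1}(L_{k-1})\to H^{j-1}(L_k)\to H^j(L_{k-1})\to0.$$

Descending induction on $k$ now gives $H^j(L_k)=0$ for $j<r-k$, the case $k=r$ being trivial. For $k=0$ this is concentration in degree $r$.

The same sequences then give
$$H^r(L_0)\cong H^{r-1}(L_1)\cong\dots\cong H^0(L_r)\subset HH_0(B_w)/(p(x_1),\dots,p(x_r)).$$
For $p=x^n$ the last group is free abelian of finite rank, by Proposition 2. This proves (a). ∎

## 4. The topological comparison: proof of (b)

The quotient $Y_w=X_w/T$ by right multiplication is an iterated $\mathbb P^1$-bundle. The projective bundle formula is exactly (1), so $H_T^*(Y_w)=B_w$. For the conjugation action, the principal $T$-bundle
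$$ET\times_TX_w\to ET\times_TY_w$$
has Chern classes $x_k-y_k$, up to a common sign convention. Its Serre spectral sequence thus has $E_2=K(B_w)$ and $E_3=HH(B_w)$. This setup is that of [Ki, §2].

The elements of $I_w$ correspond to the fixed points $[g_1,\dots,g_m]\in Y_w$ such that each $g_l$ is $1$ or the transposition matrix in $G_{i_l}$, and $g_1\cdots g_m=1$. Their preimage in $X_w$ is $Z_w=I_w\times T$, with trivial action.

The spectral sequence for $Z_w$ has no differentials, and restriction to it is $\rho$ on $E_3$. Since $\rho$ is injective, the differentials $d_3,d_4,\dots$ for $X_w$ vanish in turn. Indexing the Serre filtration by fibre degree, we get a multiplicative filtration
$$0=W_{-1}\subset W_0\subset\dots\subset W_r=H_T^*(X_w),\qquad W_j/W_{j-1}=HH_j(B_w).$$
Restriction to $Z_w$ is injective on each of these quotients. So a class lies in $W_j$ exactly when its restriction has exterior degree at most $j$. Its image in $HH_j$ is then determined by the part of that restriction of exterior degree $j$. We apply this twice.

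*The class $\tilde\beta_n$.* On each component of $Z_w$, the map $BT\times T\to U$ is the product of $r$ maps of the form
$$\mathbb{CP}^\infty\times S^1\to U,\qquad(\ell,c)\mapsto\text{multiplication by $c$ on the line $\ell$}.$$
Under this standard map the primitive generator of degree $2n+1$ pulls back to $x^n\theta$; this fixes its sign. By primitivity, $\tilde\beta_n$ restricts to $\sum_kx_k^n\theta_k$, as in [Ki]. Comparing with (4), we see that $\tilde\beta_n\in W_1$ and that its image in $HH_1$ is $\beta_n$.

*Edge maps.* Let $w'$ be obtained from $w$ by deleting a letter $i$, and let $z$ be the variables just before that letter. Then $Z_{w'}=Z_w\cap X_{w'}$. On these fixed sets, restriction is projection to the factors indexed by $I_{w'}\subset I_w$. The Gysin map is multiplication by the normal Euler class $z_i-z_{i+1}$, followed by extension by zero. Under $\rho$, the maps $\mu$ and $\Delta$ are given by the same two formulas. So the geometric edge maps preserve $W$ and induce the algebraic ones.

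It remains to compare homologies. We first claim:

$(*)$ *For $j<r$, every $\tilde\beta$-cycle in $W_j$ lies in $\tilde\beta W_{j-1}$.*

Indeed, by (a) we can subtract an element of $\tilde\beta W_{j-1}$ to obtain a cycle in $W_{j-1}$. Now induct on $j$.

The group $HH_r$ lives in cohomological degrees congruent to $r$ modulo $2$. So all classes of the other parity lie in $W_{r-1}$, and by $(*)$ there is no homology in that parity. In the parity of $r$, all boundaries lie in $\tilde\beta W_{r-1}$. Projection to $W_r/W_{r-1}$ therefore defines a map
$$H\big(H_T^*(X_w),\tilde\beta\big)\longrightarrow HH_r/\beta HH_{r-1}=H\big(HH(B_w),\beta\big),$$
which commutes with edge maps.

A cycle in its kernel is homologous to a cycle in $W_{r-1}$, and hence is a boundary by $(*)$. For surjectivity, take any class $c$ of the parity of $r$. Then $\tilde\beta c$ is a cycle in $W_{r-1}$, so $\tilde\beta c=\tilde\beta c'$ for some $c'\in W_{r-2}$. The cycle $c-c'$ has the same image in $HH_r$ as $c$. This proves (b). ∎

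## 5. Link invariance: proof of (c)

By (a), projection from $C(D)$ to the cokernel of $d_-$ in exterior degree $r$ is an isomorphism on $H_-$. It is a map of bounded double complexes, so
$$H_{v-}C(D)\cong H_vH_-C(D).$$
For the trivial braid on one strand, the double complex is $A\xrightarrow{p(x)}A\theta$. This gives the stated values on the unknot.

For invariance we work with the uncompleted complexes $(C(D),d_v)$. Call a homogeneous chain map an *equivalence* if it commutes with all the $\beta_n$ and is an isomorphism on $H_v$. Completion is exact and the double complexes are bounded, so an equivalence induces an isomorphism on $H_{v-}$ in both cases. By Markov's theorem it suffices to find equivalences for three kinds of move.

**Braid relations.** Rouquier complexes satisfy the braid group relations up to homotopy equivalence of complexes of bimodules [Ro]. The appendix checks this over $\mathbb Z$. The induced maps on $C(D)$ commute with the $\beta_n$, so they are equivalences.

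**Conjugation.** Let $B_w$ and $B_{w'}$ have variables $(x,y)$ and $(x',y')$. Form the Koszul algebra
$$B_w\otimes_{\mathbb Z}B_{w'}\otimes\Lambda(\theta,\theta'),\qquad d_+\theta_k=x_k-y'_k,\quad d_+\theta'_k=x'_k-y_k.$$
Each of these two sequences is regular, because the bimodules are free on either side. Killing all $\theta'_k$ and $d_+\theta'_k$ is therefore a quasi-isomorphism onto $K(B_{ww'})$. Killing all $\theta_k$ and $d_+\theta_k$ is a quasi-isomorphism onto $K(B_{w'w})$. We obtain a ring isomorphism $HH(B_{ww'})\cong HH(B_{w'w})$, natural for bimodule maps in each factor.

Put $h(a,c)=(a^{n+1}-c^{n+1})/(a-c)$, and consider the cycle $\kappa_n=\sum_kh(x_k,y_k)\theta_k$ in any $K(B_w)$. By (4) and the injectivity of $\rho$,
$$\kappa_n=(n+1)\beta_n\quad\text{in }HH(B_w).\tag{6}$$
In the larger Koszul algebra, the element
$$\sum_k\big(h(x_k,y'_k)\theta_k+h(x'_k,y_k)\theta'_k\big)$$
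is a cycle, since power sums in the left and right variables agree. It maps to $\kappa_n$ on both sides. As $HH$ is torsion-free, our isomorphism preserves $\beta_n$. With the usual sign for exchanging two complexes, it gives an equivalence $C(DD')\cong C(D'D)$.

**Stabilization.** Let $w$ be a word on $r$ strands. Put $K=K(B_w)$ and $V=HH(B_w)$, and let $z$ be the last right variable of $B_w$. Add a strand, and now write $t=x_{r+1}$, $q=y_{r+1}$ and $\theta=\theta_{r+1}$. The two resolutions of the new crossing are
$$B^0=B_w[t]\ \ (\text{with }q=t),\qquad B^1=B_w[t,q]/\big((q-t)(q-z)\big).$$
In both Koszul algebras, $B_w$ and the elements $\theta_1,\dots,\theta_{r-1},\theta_r+\theta$ generate a copy of $K$.

Over $K[t]$, the algebra $K(B^0)$ has a basis of cycles $1,\theta$. The algebra $K(B^1)$ has a basis consisting of the cycles $1$ and $\gamma=(z-q)\theta$, together with the acyclic pair $\theta$ and $d_+\theta=t-q$. Hence, naturally in $B_w$,
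$$HH(B^0)=V[t]\oplus V[t]\theta,\qquad HH(B^1)=V[t]\oplus V[t]\gamma.$$
The edge maps of the new crossing are $V[t]$-linear, and are given by
$$\mu:\ 1\mapsto1,\ \ \gamma\mapsto(z-t)\theta,\qquad\qquad\Delta:\ 1\mapsto z-t,\ \ \theta\mapsto\gamma.$$
Both are injective. Their cokernels are $V\theta$ and $V$ respectively, since $V[t]/(z-t)=V$.

Let $\beta_n^+$ denote the class (3) on $r+1$ strands. By (4) and the injectivity of $\rho$,
$$\beta_n^+=\beta_n+(t^n-x_r^n)\theta\quad\text{in }HH(B^0).$$
Since $\mu$ preserves $\beta_n^+$, it follows that $\beta_n^+\in\beta_n+V[t]\gamma$ in $HH(B^1)$. Thus $\beta_n^+$ acts as $\beta_n$ on both cokernels.

Let $w$ run over the resolutions of $D$. Up to shifts, $C(D\sigma_r^{\pm1})$ is then the cone of an injective chain map with cokernel $C(D)$. Projection to this cokernel is an equivalence. This proves (c). ∎

## 6. Proofs of (d) and (e)

**(d)** Rasmussen's double complex is the $d_+$-homology of the Khovanov–Rozansky complex. At a resolution $w$, the latter is the Koszul complex on two sets of relations. The first consists of the defining relations of $B_w$, which form a regular sequence. The second consists of the closing relations $x_k-y_k$.

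Killing the first set and its Koszul generators is a quasi-isomorphism onto $K(B_w)$, and it turns the edge maps into $\mu$ and $\Delta$. This is Khovanov's identification of the two models [Kh], which holds unchanged over $\mathbb Z$ [Kr, §3.2].

The Khovanov–Rozansky differential $d_-$ is multiplication by a linear form in the Koszul generators. For the potential $x^{n+1}$, the coefficients of the closing generators are by definition $h(x_k,y_k)$. The other generators have been killed. So this differential becomes multiplication by $\kappa_n$, which is $(n+1)\beta_n$ by (6).

Over $\mathbb Q$, scaling $d_-$ by $n+1$ does not change $H_vH_-$. This iterated homology is Rasmussen's form of $\mathfrak{sl}(n)$ homology. The original definition [KR] uses the homology of $d_++d_-$ at each vertex. As in [Ra, §5], the two agree: by (a), the spectral sequence from $H_-H_+$ to that homology is concentrated in one exterior degree. ∎

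**(e)** Kitchloo [Ki] filters his twisted theory by powers of the ideal $(b_1,b_2,\dots)$. He obtains a spectral sequence converging to the twisted cohomology of $X_w$, with
$$E_1=\widehat{H_T^*(X_w)},\qquad d_1=\text{multiplication by }\tilde\beta,$$
and with all differentials of total degree one. Like [MG], we take this construction from [Ki] and conclude by parity. By §4, the page $E_2$ lies in total degrees congruent to $r$ modulo $2$. So all later differentials vanish. ∎

## Appendix. Rouquier's relations over $\mathbb Z$

We include this standard calculation to show that it needs no denominators. Complexes for distant letters clearly commute.

**Inverses.** We have $B_{ii}=B_i\oplus B_iu$, where $u$ is the middle variable on strand $i$. The complexes of $\sigma_i\sigma_i^{-1}$ and $\sigma_i^{-1}\sigma_i$ both have the form
$$B_i\to B_i\oplus B_iu\oplus R\to B_i.$$
The map into $B_{ii}$ is multiplication by $\pm(u-y_{i+1})$ or $\pm(u-x_{i+1})$, so its component in $B_iu$ is an isomorphism. The second differential is an isomorphism on the summand $B_i$. Cancelling these two isomorphisms leaves $R$.

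**Adjacent letters.** Call the letters $1$ and $2$. Let $u\in B_{121}$ be the variable on strand $1$ between the two letters $1$. It is quadratic over $R$, and all other intermediate variables are linear in $x,y,u$. So $B_{121}$ is generated as a bimodule by $1$ and
$$\ell=x_1+x_2-u-y_3.$$
The element $\ell$ is the image of $1$ under $B_1\subset B_{11}\xrightarrow{\Delta}B_{121}$. Putting $\Omega=R\otimes_{R^{\mathfrak S_3}}R$, we get a surjection $\Omega\oplus B_1\ell\to B_{121}$. Both sides are free of rank $8$ over $R$, so it is an isomorphism. Likewise $B_{11}=B_1\oplus B_1\ell$.

In the complex of $\sigma_1\sigma_2\sigma_1$, take the subcomplex generated by the elements $1$ at the eight vertices. It is termwise split, with contractible quotient $B_1\ell\xrightarrow{\cong}B_1\ell$. Divide it by the contractible, termwise split subcomplex generated by $1\in B_{11}$. This leaves the homotopy equivalent complex
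$$\Omega\to B_{12}\oplus B_{21}\to B_1\oplus B_2\to R.$$
Its differential is given on bimodule generators by
$$1_\Omega\mapsto1_{12}+1_{21},\qquad 1_{12}\mapsto1_2-1_1,\qquad 1_{21}\mapsto1_1-1_2,\qquad 1_1,1_2\mapsto1.$$
This description is symmetric in the two letters. Reversing the three strands therefore reduces the complex of $\sigma_2\sigma_1\sigma_2$ to the same complex. ∎
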